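\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}\newcommand{\Af}{\mathbb A_f}
\newcommand{\OO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\NKS}{\mathrm N_{KS}}\newcommand{\rA}{\mathrm A}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Km}{Km}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nr}{Nr}\DeclareMathOperator{\Tr}{Tr}

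\begin{document}

\title[Kummer structures for every group and characteristic]{Number of Kummer structures on generalized Kummer surfaces, for every group and in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 surface over an algebraically closed field, birational to the quotient of an abelian surface $A$ by a finite group $G$ of order $>2$ without translations. We prove that $X$ and $|G|$ determine $A$, and we count the pairs of the same type as $(A,G)$ that give $X$. The answer is $1$ if $X$ is supersingular. It is given by the class group of a quadratic order if $G$ is cyclic and $X$ has Picard number $20$, and it is an explicit power of $2$ in all other cases. The group need not fix a point, and the characteristic may divide its order.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian surface over an algebraically closed field $k$ of characteristic $p\geq0$. Let $G$ be a finite group of automorphisms of the variety $A$, containing no non-trivial translation. If $A/G$ is birational to a K3 surface $X$, we call $(A,G)$ a \emph{Kummer pair} and $X=\Km(A,G)$ its generalized Kummer surface. The isomorphism class of the pair is a \emph{Kummer structure} on $X$. Its \emph{type} is the isomorphism class of $G$, together with the number of fixed points of $G$ when $G$ is not cyclic. We write $\NKS(X)$ for the number of Kummer structures on $X$ having the type of $(A,G)$.

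The computation of that number goes back to a question of Shioda for $|G|=2$. In that case, over $\CC$, Hosono, Lian, Oguiso and Yau \cite{HLOY} identified the Kummer structures with the Fourier--Mukai partners of $A$, of which there can be arbitrarily many. For odd characteristic, see Ogus \cite{Ogus} and Li--Zou \cite{LZ}.

For $|G|=3$, $k=\CC$ and Picard number $19$, Roulleau and Sarti \cite{RS} proved that $X$ determines the transcendental Hodge structure of $A$. Roulleau \cite{Rou} then related $\NKS(X)$ to the elliptic points of a Shimura curve (see also \cite{CR}). His theorem gives only an upper bound when the quaternion algebra is split, or when the natural polarization $L_X$ satisfies $L_X^2\equiv0,36\bmod54$.

Here we treat all groups, all Picard numbers and all characteristics. From now on $n=|G|>2$. In contrast with the classical case, one has:

\begin{thm}\label{A}
If $\Km(A,G)\simeq\Km(B,G')$ and $|G|=|G'|>2$, then $A\simeq B$.
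\end{thm}

In order to give the number of Kummer structures, define
\[
H=H^2(A,\ZZ)^G,\qquad S=\NS(A)^G\subset H .
\]
If $p>0$ and $X$ is not supersingular, we will see that $A$ is ordinary. Then $H^2(A,\ZZ)$ and the transcendental lattice $T(A)$ stand for those of the canonical lift. Unless $X$ is supersingular, $S$ has rank $2$ when $G$ is cyclic and $X$ has Picard number $20$, and rank $1$ otherwise.

\begin{thm}\label{B}
Let $X=\Km(A,G)$.

i) If $X$ is supersingular, then $\NKS(X)=1$.

ii) Suppose that $X$ is not supersingular and $S=\ZZ L$, with $L\cdot H=d\ZZ$. Let $\nu$ be the number of primes dividing the numerator of $L^2/2d$, increased by $1$ if $G$ has no fixed point and $32\mid\det\NS(X)$. Then
\[
\NKS(X)=\max(1,2^{\nu-1}).
\]

iii) Suppose that $X$ is not supersingular and $S$ has rank $2$. Let $s$ be the number of primes not dividing $\det H$ that divide $x^2/2$ for all $x\in S$. If $T(A)$ is not similar to the square or to the hexagonal lattice, then
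\[
\NKS(X)=2^{s-1}|C|\ \text{ for }s>0,\qquad \NKS(X)=\tfrac12(|C|+\delta)\ \text{ for }s=0 .
\]
Here $C$ is the class group of the quadratic order of discriminant $-\det S$, or its quotient by a ramified prime, and $\delta$ is the number of square roots of an explicit element of $C$.
\end{thm}

The precise form of iii), which covers the two excluded shapes as well, is Theorem \ref{ranktwo}. In the situation of \cite{Rou}, the integer $\nu$ is the number of primes dividing $L_X^2/\gcd(6,L_X^2)$. For instance, for $L_X^2=36,54,90$ there are $2,1,2$ Kummer structures, where \cite{Rou} has the bounds $4,3,4$. See also Remark \ref{correction}.

When $p$ divides $n$, the singularities of $A/G$ are not those of characteristic $0$; for example $9A_2$ becomes $3E_6$ when $p=n=3$ (see \cite{GH}). The count is nevertheless unchanged:

\begin{thm}\label{C}
Let $(A,G)$ be a Kummer pair in characteristic $p>0$, with $A$ ordinary. The canonical lift induces a bijection between the Kummer structures of that type on $\Km(A,G)$ and on the generalized Kummer surface of the lifted pair.
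\end{thm}

We use the classification of the groups, due to Fujiki \cite{Fuj} over $\CC$, and to Katsura \cite{Kat}, Rybakov \cite{Ryb} and Gonzalez-Hernandez \cite{GH} in positive characteristic. The lattices attached to the complex quotients have been studied in \cite{Barth,Bertin,Gar,RouBMY}. Over $\CC$ we count lattice embeddings, as in \cite{HLOY}, by the adelic method of Eichler and Kneser. What makes the count uniform is that all these lattices satisfy Witt's extension theorem at every prime. The supersingular case uses the periods introduced by Ogus.

Section 2 compares the transcendental lattices of $A$ and $X$ and proves Theorem \ref{A} over $\CC$. Section 3 proves Theorem \ref{B} over $\CC$. In Section 4 we prove Theorem \ref{C} and extend both results to all surfaces that are not supersingular. The supersingular surfaces are the subject of Section 5.

\section{Hodge theory: the transcendental lattices of $A$ and $X$}

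\subsection{Notations, conventions}

For a lattice $M$, we write $M_\ell=M\otimes\ZZ_\ell$, $M^\vee$ for the dual, $\rA_M=M^\vee/M$ for the discriminant form, and $M(n)$ for $M$ with the form multiplied by $n$. The reflection in $v$ is $s_v$. Root lattices are positive definite, and $U$ is the hyperbolic plane. We denote by $C_n$, $Q_{4m}$, $T_{24}$, $O_{48}$, $I_{120}$ the finite subgroups of $SL_2(\CC)$, indexed by their orders. We use three known results.

\begin{itemize}
\item[(W)] An isometry between primitive sublattices of an even unimodular $\ZZ_\ell$-lattice extends to that lattice, also for $\ell=2$ (see \cite{First}).
\item[(S)] An isometry of $\wedge^2\ZZ^4$ of determinant $1$ is $\pm\wedge^2\gamma$ with $\gamma\in SL_4(\ZZ)$. If $H^2(A,\ZZ)$ and $H^2(B,\ZZ)$ are Hodge isometric, then $B$ is isomorphic to $A$ or to its dual $\hat A$ \cite{Shioda}.
\item[(T)] A complex projective K3 surface of Picard number $\geq12$ is determined by its transcendental lattice, up to Hodge isometry \cite{Huy}.
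\end{itemize}

\subsection{Actions without a fixed point}

In this subsection $k$ is arbitrary. A finite group $\bar G\subset\End(A)^\times$ is \emph{rigid} if $1-g$ is an isogeny for all $g\neq1$. The groups without translations having linear part $\bar G$ are classified, up to conjugation by translations, by $H^1(\bar G,A(k))$. Those with a fixed point form the zero class.

\begin{lem}\label{twist}
Let $\bar G$ be rigid.

i) If $\bar G$ is cyclic, $Q_{12}$, $Q_{20}$ or $Q_{24}$, then $H^1(\bar G,A)=0$.

ii) Let $p\neq2$, and let $\bar G$ be $Q_8$, $Q_{16}$, $T_{24}$, $O_{48}$ or $I_{120}$, with Sylow $2$-subgroup $G_2$. Then $H^1(\bar G,A)$ is killed by $2$ and embeds in $H^1(G_2,A)$. The group $H^1(Q_{16},A)$ has order $\leq2$. The group $H^1(Q_8,A)$ is zero if $|A^{Q_8}|=2$, and is $A^{Q_8}$ if $|A^{Q_8}|=4$.
\end{lem}

\begin{proof}
For a cyclic group, $1-g$ is onto. The other groups in i) have a normal cyclic subgroup of order $6$, $10$ or $12$. In any affine action this subgroup has exactly one fixed point, since $1-g$ is a unit for a generator $g$.

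In ii), the central element $-1$ acts trivially on cohomology, which gives the first assertion. Write $G_2=\langle a,b\rangle$ with $\langle a\rangle$ of index $2$. The group $A^a$ is killed by $2$, and has order $4$ for $Q_8$ and $2$ for $Q_{16}$. By inflation--restriction, $H^1(G_2,A)=A^{G_2}/(1-b)A^a$.
\end{proof}

\subsection{The nine types over $\CC$}

Until the end of Section 3, $k=\CC$. The Kummer pairs are then the pairs with $G$ symplectic. By \cite{Fuj} (see \cite[Section 3.1]{RouBMY}) there are nine types, and each has a single underlying real torus with group action. They are listed below with the singularities of $A/G$. The exponent is the number of fixed points, and the last three columns are explained in the proof of Proposition \ref{P}.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
Type&$H$&Singularities&$r$&$|\det\Pi|$&$[P:H^\vee]$\\\hline
$C_3$&$U\oplus A_2$&$9A_2$&27&27&1\\
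$C_4$&$U\oplus A_1^2$&$4A_3+6A_1$&16&64&1\\
$C_6$&$U\oplus A_2$&$A_5+4A_2+5A_1$&6&432&1\\
$Q_{12}$&$A_1\oplus A_2$&$D_5+3A_3+2A_2+A_1$&4&288&1\\
$Q_8^2$&$A_1^3$&$2D_4+3A_3+2A_1$&8&64&1\\\hline
$Q_8^4$&$D_3$&$4D_4+3A_1$&16&8&4\\
$T_{24}^1$&$D_3$&$E_6+D_4+4A_2+A_1$&3&216&4\\
$Q_8^0$&$D_3$&$6A_3+A_1$&16&32&2\\
$T_{24}^0$&$D_3$&$A_5+2A_3+4A_2$&3&864&2\\\hline
\end{tabular}
\end{center}

Let $\Lambda=H_1(A,\ZZ)$. If $G$ is cyclic, then $\Lambda=R^2$ with $R=\ZZ[\zeta_n]$. Give $R$ the form $x^2=2\Nr(x)$. A direct computation in $\wedge^2\Lambda^\vee$ (in \cite{Barth} for $n=3$) gives $H\simeq U\oplus R$ and $H^\perp\simeq R(-1)$.

Otherwise $\Lambda$ is a quaternion order, on which $G$ acts by left multiplication. It is the maximal order $\ZZ[Q_{12}]$ for $Q_{12}$, the Lipschitz order for $Q_8^2$, and the Hurwitz order for the last four types. The invariant classes are the forms $\Tr(xa\bar y)$, where $a$ is a pure quaternion in the trace dual of $\Lambda$. Such a class has square $2\,\mathrm{disc}(\Lambda)\Nr(a)$, with reduced discriminant $3,4,2$ respectively. This gives the column $H$, where $D_3=\{x\in\ZZ^3\mid x^2\text{ even}\}$.

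Let $\pi:A\to A/G$ be the quotient map, and define
\[
P=\tfrac1n\pi^*H^2(A/G,\ZZ)\subset H_\QQ,\qquad T=P\cap T(A)_\QQ .
\]
The image of $H^2(A/G,\ZZ)$ in $H^2(X,\ZZ)$ is the orthogonal complement $\Pi$ of the exceptional curves. Hence $\Pi\simeq P(n)$, and $T(X)\simeq T(n)$ as Hodge structures.

\begin{prop}\label{P}
One has $P=H^\vee$ for the first five types, and $P=\frac12\ZZ^3$ for $Q_8^4$ and $T_{24}^1$. For the last two, up to a permutation of the coordinates,
\[
P=\tfrac12\{x\in\ZZ^3\mid x_2\equiv x_3\bmod2\}.
\]
In all cases $H=\{x\in P\mid x^2\in2\ZZ\}$.
\end{prop}

\begin{proof}
The map $\frac1n\pi^*\pi_*$ is the orthogonal projection on $H_\QQ$, so $P\supset H^\vee$.

Let $X^\circ\subset X$ be the complement of the exceptional curves, and let $r$ be the index of the lattice they generate in its saturation. By Lefschetz duality, $r=|H_1(X^\circ,\ZZ)|$. The group $\pi_1(X^\circ)$ is an extension of $G$ by $\Lambda$, and $H_2(G,\ZZ)=0$. Thus $r=|\Lambda_G|\cdot|G^{ab}|$, where $|\Lambda_G|$ is the number of fixed points of the linear part. Dividing the determinant of the root lattice by $r^2$ gives $|\det\Pi|$, and from it we get the last column.

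A primitive vector of $\ZZ_2^3$ has square $\not\equiv0\bmod4$, so
\begin{equation}\label{three}
\ZZ_2^3=\{x\in\QQ_2^3\mid x^2\in\ZZ_2\}.
\end{equation}
Since $P(n)$ is even, we get $P\subset\frac12\ZZ^3$ for the last four types. As $\frac12\ZZ^3/H^\vee=\FF_2^3/(1,1,1)$, the index determines $P$ as stated. The last assertion is clear for these types. For the first five, it holds because $\rA_H$ has no non-zero isotropic element.
\end{proof}

\subsection{The surface $X$ determines $A$}

\begin{proof}[Proof of Theorem \ref{A} over $\CC$]
By Proposition \ref{P},
\[
T(A)(n)\simeq\{x\in T(X)\mid x^2\in2n\ZZ\}.
\]
So there is a Hodge isometry $T(B)\simeq T(A)$. Extend it to rational cohomology by Witt's theorem. Then $H^2(B,\ZZ)$ becomes a lattice $M'\subset M_\QQ$, where $M=H^2(A,\ZZ)$. By (W), $M'=gM$ for some $g\in O(\NS(A)\otimes\Af)$, acting as the identity on $T(A)$.

The group $G$ has an element of order $3$ or $4$, so $\NS(A)$ contains $R(-1)$ with $R=\ZZ[\zeta_3]$ or $\ZZ[\zeta_4]$. The reflections in the units of $R_\ell$ preserve $M_\ell$. We can therefore suppose that $g$ has determinant $1$. Moreover the spinor norms of the rotations stabilizing $M$ include $\prod_\ell\Nr(R_\ell^\times)$. That subgroup of $\hat\ZZ^\times$ has index $2$ and does not contain $-1$, so together with $\QQ^\times$ it generates $\Af^\times$.

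The space $\NS(A)_\QQ$ is indefinite of dimension $\geq3$. So its spinor norm is onto, and its spinor kernel has strong approximation \cite[101:8, 104:4]{OM}. Hence $g$ can be chosen rational, and $M$, $M'$ are Hodge isometric. By (S), $B\simeq A$ or $\hat A$. Finally, a class $c\in R(-1)$ of square $-2$ defines a homomorphism $A\to\hat A$ of degree $(c^2/2)^2=1$.
\end{proof}

\begin{rem}\label{correction}
In particular $A\simeq\hat A$, with or without a principal polarization. For $L_X^2\equiv18\bmod54$, the surfaces $A$ and $\hat A$ are counted separately in \cite{Rou}, and the resulting factor $2$ should be removed.
\end{rem}

\section{Number of Kummer structures over $\CC$}

\subsection{Kummer structures and embeddings of $T$}

Let $\Gamma\subset O(P)$ be the image of the group of oriented affine automorphisms of the real torus $A$ that normalize $G$.

\begin{lem}\label{mono}
One has $\pm\Gamma=O(P)$.
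\end{lem}

\begin{proof}
Let $G$ be cyclic. An isometry of $H$ extends to $H^2(A,\ZZ)$, since $O(R)\to O(\rA_R)$ is onto. Using a reflection in a $(-2)$-vector of $H^\perp$, we can give the extension determinant $1$. By (S) it is induced, up to sign, by some $\gamma\in SL(\Lambda)$. This $\gamma$ normalizes the subgroup of $SL(\Lambda)$ acting trivially on $H$. That subgroup is finite and symplectic, with invariants of rank $4$, so it is cyclic. Therefore $\gamma$ normalizes $G$.

For $Q_{12}$, conjugation by $Q_{24}$ induces the $12$ rotations of $H$. For $Q_8$ and $T_{24}$, conjugation by $O_{48}$ preserves $\Lambda$ and the linear group, and induces the $24$ rotations of $\ZZ^3$. This settles the types with a fixed point. For the other two, Lemma \ref{twist} shows that the class of $G$ in $H^1$ has a stabilizer of index $\leq3$. So $\Gamma$ contains at least $8$ rotations, and $|SO(P)|=8$.
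\end{proof}

\begin{prop}\label{witt}
For every prime $\ell$, every primitive isometric embedding $\phi:T_\ell\to P_\ell$ extends to an isometry of $P_\ell$.
\end{prop}

\begin{proof}
Suppose that $P=H^\vee$. By Proposition \ref{P} (whose last assertion also holds over $\ZZ_\ell$), $\phi(x)\in H_\ell$ if and only if $x\in H_\ell$. Thus $\phi$ induces an isometry between two subgroups of $\rA_H$. Any such isometry comes from $O(H)$. Indeed, for $\rA_H=\ZZ/3$ or $\ZZ/6$ it is $\pm1$. For $\FF_2^2$ and $\FF_2^3$ it preserves the Hamming weight, so it is given by a permutation of the coordinates.

We can therefore suppose that $\phi(x)\equiv x\bmod H_\ell$ for all $x$. Then $\phi\oplus1$ identifies the saturations of $(T_\ell\cap H_\ell)\oplus H_\ell^\perp$ and $(\phi(T_\ell)\cap H_\ell)\oplus H_\ell^\perp$ in $H^2(A,\ZZ_\ell)$. By (W) it extends to $H^2(A,\ZZ_\ell)$. The extension fixes $H_\ell^\perp$, so it preserves $P_\ell$.

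For the other types, $P_\ell$ is similar to the lattice of type $Q_8^2$, and the same argument applies, unless $\ell=2$ and $G$ has no fixed point. In that case, extend $\phi$ to $g\in O(\QQ_2^3)$. By \eqref{three}, $g$ preserves $\ZZ_2^3$. It acts on $\FF_2^3$ by a permutation of the coordinates, since $x^2\bmod4$ is the weight of $x\bmod2$.

Let $P^1=2P_2,P^2,P^3$ be the preimages in $\ZZ_2^3$ of the three planes of $\FF_2^3$ through $(1,1,1)$, with $e_i\in P^i$. Then $g^{-1}P^1=P^i$ for some $i$, and we can suppose $i\neq1$. Let $v\in\ZZ^3$ be a primitive vector orthogonal to $T$. As $\phi$ is primitive, $v^\perp\cap P^1=v^\perp\cap P^i$. So $v^\perp$ reduces to the third plane, that is $v\equiv e_1+e_i\bmod2$. Then $s_v$ exchanges $P^1$ and $P^i$, and $gs_v$ is the required extension.
\end{proof}

Let $\mu$ be the group of Hodge isometries of $T$. It is $\{\pm1\}$, unless $T$ is similar to the square or hexagonal lattice, where it is cyclic of order $4$ or $6$. The groups $\mu$ and $O(S\otimes\Af)$ act on the lattices in $H_\QQ=T_\QQ\oplus S_\QQ$, and their actions commute.

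\begin{prop}\label{orbits}
The Kummer structures of the given type on $X$ are in bijection with the orbits of $\mu\times O(S_\QQ)$ on $\cL=O(S\otimes\Af)\cdot P$.
\end{prop}

\begin{proof}
The complex structures on the real torus for which $G$ is holomorphic and symplectic are the lines $\CC\omega\subset H_\CC$ with $\omega^2=0$ and $\omega\bar\omega>0$. By Lemma \ref{mono}, two lines give isomorphic pairs if and only if they are equivalent under $O(P)$. By (T), the Kummer structures on $X$ are thus the primitive embeddings $T\to P$, modulo $\mu\times O(P)$.

Extend such an embedding to $g\in O(H_\QQ)$, and associate to it the lattice $g^{-1}P$. This identifies the embeddings modulo $O(P)$ with the lattices $P'\simeq P$ such that $P'\cap T_\QQ=T$, modulo $O(S_\QQ)$. By Proposition \ref{witt}, these lattices belong to $\cL$.

Conversely, every element of $\cL$ is such a lattice, because $P$ is unique in its genus. This follows from \cite[Theorem 1.14.2]{Nik} for $U\oplus R$. The ternary lattices are, up to scaling and duality, $\ZZ^3$, $A_1\oplus A_2$ and $\langle1,2,2\rangle$, for which see the tables of \cite[Chapter 15]{CS}.
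\end{proof}

\subsection{The case where $S$ has rank one}

\begin{proof}[Proof of Theorem \ref{B} ii) over $\CC$]
Here $\cL=\prod_\ell\{P_\ell,s_LP_\ell\}$. Let $\nu'$ be the number of factors with two elements. The reflection $s_L$ acts non-trivially on each of them, and so does $-1\in\mu$. Since $\mu$ is cyclic, it acts on all of them through the same character of order $2$. So there are $\max(1,2^{\nu'-1})$ orbits, and we have to check that $\nu'=\nu$.

The reflection $s_L$ preserves $H_\ell$ if and only if $2d/L^2\in\ZZ_\ell$. By Proposition \ref{P} and \eqref{three}, $O(P_\ell)=O(H_\ell)$, unless $\ell=2$ and $G$ has no fixed point.

In that last case $s_L$ always preserves $H_2$. Let $v$ be as in the proof of Proposition \ref{witt}. Modulo $2$, the reflection $s_v=s_L$ is trivial if $v^2$ is odd. Otherwise it exchanges the two coordinates at which $v$ is odd. So it moves $P_2$ if and only if $v\equiv e_1+e_2$ or $e_1+e_3$. On the other hand
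\[
\det T(X)=(n/4)^2e^2v^2,
\]
where the index $e=[v^\perp\cap\ZZ^3:v^\perp\cap2P]$ is $1$ if $v\equiv e_2+e_3$, and $2$ otherwise. This determinant is divisible by $32$ in exactly the same two cases.
\end{proof}

For $n=3$, the class $L_X$ corresponds to $L/d\in P$, with $d=1$ or $3$. Thus $L_X^2=3L^2/d^2$, and $L^2/2d=L_X^2/\gcd(6,L_X^2)$, as announced.

\subsection{The case where $S$ has rank two}

Now $G$ is cyclic and $P=H^\vee$. Let $q\in\{2,3\}$ be the prime dividing $\det H$, and put $Q(x)=x^2/2$. Let $m$ be the gcd of the values of $Q$ on $S$, and let $\Sigma$ be the set of primes $\ell\neq q$ dividing $m$. We call $\rho\in S$ \emph{special} if $\rho\cdot H\subset q\ZZ$ and $q$ divides $Q(\rho)$ exactly once.

If $q\mid m$, there is a special vector. Indeed, the singular radical of $Q$ on $H/qH$ is a line, and the quotient is the space of a smooth conic. So the totally singular plane $S/qS$ contains that line, and a lift of a generator is special.

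Let $\OO$ be the quadratic order of discriminant $D=-\det S>0$, where $D$ may be a square. The space $S_\QQ$ is free of rank one over $\OO_\QQ$, with $Q(xu)=\Nr(x)Q(u)$. The multiplier ring of $S$ is the order $\OO'$ of discriminant $D/m^2$, and $S^\vee=S/\sqrt D$. Denote by $[x]$ the multiplication by $x/\bar x$. The map $x\mapsto[x]$ identifies $\OO_\QQ^\times/\QQ^\times$ with $SO(S_\QQ)$, and $s_{xu}=[x]s_u$. The same holds locally.

If $q\nmid m$ and a special vector exists, we will see that $q\OO=\mathfrak q^2$ for an invertible ideal $\mathfrak q$. We then put $C=\Pic(\OO)/\langle\mathfrak q\rangle$. In all other cases we put $C=\Pic(\OO)$. When $\Sigma$ is empty, we define an invertible $\OO$-module by
\[
\mathfrak a=S\ \text{ if }q\nmid m,\qquad \mathfrak a=\ZZ\rho+qS\ \text{ if }q\mid m\quad(\rho\text{ special}).
\]
Let $K_\ell\subset O(S_\ell)$ be the stabilizer of $P_\ell$, and let $K_\ell^+$ be its subgroup of rotations.

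\begin{lem}\label{stab}
One has $SO(S_\QQ)\backslash SO(S\otimes\Af)/\prod K_\ell^+=C$. The group $K_\ell$ contains a reflection if and only if $\ell\notin\Sigma$. If $\Sigma$ is empty, it contains the reflection in a generator of $\mathfrak a_\ell$.
\end{lem}

\begin{proof}
Let $\tilde K_\ell$ be the kernel of $K_\ell\to O(\rA_{H_\ell})$. It consists of the isometries of $S_\ell$ that extend by the identity to $H^2(A,\ZZ_\ell)$, that is, those acting trivially on $\rA_{S_\ell}$. For $u\in S_\ell$ primitive, $s_u\in\tilde K_\ell$ if and only if $Q(u)$ is a unit. Such a $u$ exists if and only if $\ell\nmid m$, and then $S_\ell=\OO_\ell u$.

Let us show that the rotations in $\tilde K_\ell$ form the group $[\OO_\ell^\times]$. A rotation is $[x]$ with $x=\alpha+\beta\frac{D+\sqrt D}2$ and $\alpha,\beta\in\ZZ_\ell$ coprime. It lies in $\tilde K_\ell$ if and only if $x/\bar x-1\in\sqrt D\,\OO'_\ell$, that is $\beta/\bar x\in\OO'_\ell$. This holds if $x$ is a unit. Conversely, it implies that $x$ is a unit when $\beta$ is one. When $\beta$ is not a unit, $\Nr(x)\equiv\alpha^2$ is a unit anyway.

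For $\ell\neq q$, one has $K_\ell=\tilde K_\ell$. The group $O(\rA_H)$ has a single non-trivial element $\iota$. The non-zero elements of $(\iota-1)\rA_H$ are the classes $\rho/q$, with $\rho\in H$ and $q$ dividing $Q(\rho)$ exactly once. If $g\in K_q$ induces $\iota$, then $(g-1)H_q^\vee\subset S\otimes\QQ_q$ shows that $S$ has a special vector. Conversely, if $\rho$ is special, then $s_\rho\in K_q\setminus\tilde K_q$.

It follows that $K_q^+=[\OO_q^\times]$, unless $q\nmid m$ and there is a special $\rho$. In that case write $\rho=xu$, with $S_q=\OO_qu$. Then $K_q^+$ is generated by $[\OO_q^\times]$ and $s_\rho s_u=[x]$. The prime $q$ divides $\Nr(x)$ exactly once and divides $\Tr(x)=\rho u/Q(u)$. So $x$ generates an ideal $\mathfrak q$ with $\mathfrak q^2=q\OO$. The lemma follows from the idelic description of $\Pic(\OO)$, and from $\mathfrak a_q=\OO_q\rho$ when $q\mid m$.
\end{proof}

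Let $\zeta$ be a generator of $\mu$, and write $\zeta P=gP$ with $g=(g_\ell)\in O(S\otimes\Af)$. We can choose $g_\ell$ to be a rotation for $\ell\notin\Sigma$. For $\ell\in\Sigma$ this is automatic: $\zeta\oplus g_\ell^{-1}$ preserves the maximal totally singular subspace $S/\ell S$ of $H/\ell H$, so it has determinant $1$. For $\e\in\{\pm1\}^\Sigma$, let $z_\e\in C$ be the class of $(g_\ell^{\e_\ell})$, where $\e_\ell=1$ outside $\Sigma$. Put $C_\e=C/\langle z_\e\rangle$. If $\mu=\{\pm1\}$, one can take $g=-1$, so $C_\e=C$.

\begin{thm}\label{ranktwo}
One has
\[
\NKS(X)=\frac12\Big(\delta+\sum_{\e\in\{\pm1\}^\Sigma}|C_\e|\Big).
\]
Here $\delta=0$ if $\Sigma\neq\emptyset$. If $\Sigma=\emptyset$, there is a single group $C_\e$, and $\delta$ is the number of square roots of the class of $\mathfrak a$ in it.
\end{thm}

\begin{proof}
By Lemma \ref{stab}, the determinants at the primes of $\Sigma$ define a surjection $SO(S_\QQ)\backslash\cL\to\{\pm1\}^\Sigma$, whose fibres are torsors under $C$. Since $\zeta hP=(hgh^{-1})hP$, the element $\zeta$ acts on the fibre over $\e$ as the translation by $z_\e$. So $\mu\times SO(S_\QQ)$ has $\sum|C_\e|$ orbits on $\cL$.

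It remains to count the orbits fixed by a rational reflection $s_u$. This reflection sends $\e$ to $-\e$, so it fixes none if $\Sigma\neq\emptyset$. If $\Sigma=\emptyset$, choose an idele $a$ with $\mathfrak a_\ell=\OO_\ell a_\ell u$. By Lemma \ref{stab}, $[a]s_uP=P$, hence $s_u[x]P=[x^{-1}a^{-1}]P$. There are thus $\delta$ fixed orbits, and we conclude by Proposition \ref{orbits}.
\end{proof}

Since $\mu$ preserves $T(A)$, this contains Theorem \ref{B} iii) over $\CC$.

\section{Junction between characteristic $p$ and characteristic $0$}

\subsection{The ground field}

Surfaces or pairs defined over an algebraically closed subfield $k_0$ of $k$ are isomorphic over $k$ if and only if they are isomorphic over $k_0$. So it is enough to prove Theorem \ref{A} over $\CC$ and over countable fields of positive characteristic.

Once this is done, the Kummer structures of the given type on $X$ are of the form $(A,G')$. If $A$ is defined over $k_0$, so are its endomorphisms and its torsion points, and therefore so is $G'$, up to a translation. Thus $\NKS(X)$ does not depend on the field. This settles characteristic $0$.

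In the rest of the paper $p>0$ and $k$ is countable. We put $W=W(k)$, and identify an algebraic closure of its fraction field with $\CC$.

\subsection{The trace map}

Let $\pi:A\to Y=A/G$ be the quotient map of a Kummer pair. The first assertion below is due to Katsura \cite{Kat}.

\begin{lem}\label{trace}
The group $G$ fixes the $2$-forms and acts freely outside a finite set. The surface $Y$ has only rational double points, and $X$ is its minimal resolution. The trace $\sum_{g\in G}g$ induces an isomorphism
\[
H^2(A,W\OO)\simeq H^2(X,W\OO)
\]
commuting with Frobenius. In particular $G$ acts trivially on $H^2(A,W\OO)$, and $\pi^*H^2(X,W\OO)=nH^2(A,W\OO)$.
\end{lem}

\begin{proof}
The $2$-form of $X$ is regular on every smooth model of $Y$. Its pull-back to $A$ is regular and non-zero, so it vanishes nowhere. Hence $\pi$ is \'etale over the smooth locus of $Y$, the form generates $\omega_Y$, and the singularities are canonical.

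This form identifies the trace $\pi_*\OO_A\to\OO_Y$ with the duality trace $\pi_*\omega_A\to\omega_Y$, which is bijective on $H^2$. By induction on $i$ and right exactness of $H^2$, the trace
\[
H^2(A,W_i\OO)\to H^2(Y,W_i\OO)=H^2(X,W_i\OO)
\]
is onto. Both sides have length $i$, because the Picard schemes of $A$ and $X$ are reduced. So it is bijective, and we pass to the limit.
\end{proof}

Thus $X$ is supersingular if and only if $A$ is. Moreover $A$ cannot have $p$-rank $1$. Indeed, its first crystalline cohomology would have a slope decomposition $V_0\oplus V_{1/2}\oplus V_1$, with $H^2(A,W\OO)_\QQ=V_0\otimes V_{1/2}$. An element of $G$ acting by $\lambda$ on the line $V_0$ would act by $\lambda^{-1}$ on $V_{1/2}$. As it preserves a polarization, $\lambda=\pm1$ and its linear part is $\lambda$. This contradicts $n>2$.

\subsection{Canonical lifts}

Let $A$ be ordinary, and let $\cA/W$ be its canonical lift \cite[Chapter V]{Mes}. One has $\Hom(A,B)=\Hom(\cA_\CC,\cB_\CC)$ and $\NS(A)=\NS(\cA_\CC)$. There is a functorial splitting $H^1(\cA_\CC,\ZZ_p)=V_0\oplus V_1$, with $V_0=H^1_{et}(A,\ZZ_p)$, such that
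\[
H^2(A,W\OO)=\wedge^2V_0\otimes W,\qquad \NS(A)\subset V_0\otimes V_1 .
\]
Therefore the unimodular plane $U_A=\wedge^2V_0\oplus\wedge^2V_1$ is contained in $T(\cA_\CC)\otimes\ZZ_p$.

Call a finite group without translations, of order $>2$, \emph{admissible} if its linear part lifts to a symplectic group on $\cA_\CC$. The group of a Kummer pair is admissible: it fixes $\wedge^2V_0$ by Lemma \ref{trace}, hence it fixes the irreducible Hodge structure $T(\cA_\CC)_\QQ$.

For an admissible group, $H_p\supset U_A$ is isotropic. So $Q_8$ and $T_{24}$ do not occur when $p=2$. By Lemma \ref{twist}, the groups $H^1(\bar G,A)$ and $H^1(\bar G,\cA_\CC)$ are thus either both zero, or both equal to $H^1(\bar G,A[2^\infty])$ with $p\neq2$. Consequently an admissible group lifts to $\cA$, with the same type. Every symplectic group on $\cA_\CC$ without translations and of order $>2$ is such a lift, up to a translation. Two pairs are isomorphic if and only if their lifts are.

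\begin{prop}\label{compare}
Let $(A,G)$ be an ordinary Kummer pair, and $X=\Km(A,G)$. Let $G'$ be an admissible group of order $n$ on an ordinary surface $B$. Then $B/G'$ is birational to $X$ if and only if $\Km(\cA_\CC,G)\simeq\Km(\cB_\CC,G')$.
\end{prop}

\begin{proof}
In $\ell$-adic ($\ell\neq p$) or crystalline cohomology, let $t(\cdot)$ be the orthogonal complement of the N\'eron--Severi group in $H^2$. As $G$ acts trivially on $t(A)$, the pull-back $t(X)\to t(A)$ is bijective after tensoring with $\QQ$. In particular $t(X)\neq0$, so $X$ is not uniruled.

Suppose that the two complex surfaces are isomorphic. We argue as Matsusaka and Mumford do. Over a finite extension $K$ of the fraction field of $W$, one has $K(\cA)^G\simeq K(\cB)^{G'}$. The special fibre of $\cA$ defines a valuation of this field, with residue field $k(X)$. Extend it to a valuation of $K(\cB)$, which is again divisorial. By Abhyankar's theorem \cite[VI.1]{Kol}, a divisorial valuation whose centre on a regular scheme has codimension $\geq2$ has a ruled residue field. Since $X$ is not uniruled, our valuation is that of the special fibre of $\cB$. Hence $k(B)^{G'}\simeq k(X)$.

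Conversely, suppose that $B/G'$ is birational to $X$. The algebraic correspondence $Z=\frac1n\pi_B^*\pi_{A*}$ induces an isometry $t(A)_\QQ\to t(B)_\QQ$ in each cohomology theory. We show that it comes from a Hodge isometry between the lattices $T$ of the two lifted pairs. The result then follows from (T).

\emph{Step 1: lifting $Z$.} Fix $\ell\neq p$, and extend $Z$ to an isometry $H^2(A,\bar\QQ_\ell)\to H^2(B,\bar\QQ_\ell)$. The map $SL_4\to SO_6$ is onto. So, after composing if necessary with the reflection in an ample class, the extension is $\wedge^2\psi$ for an isomorphism $\psi$ of the $H^1$, unique up to sign. Over a suitable finitely generated field, $\wedge^2\psi$ is Galois equivariant. So is $\psi$ after an extension of degree $\leq2$. By the isogeny theorem of Tate, Zarhin and Mori \cite[Chapter XII]{MB}, $\psi\in\Hom(B,A)\otimes\bar\QQ_\ell$.

Thus $A$ and $B$ are isogenous, and $Z\in\cV\otimes\bar\QQ_\ell$. Here $\cV$ is the $\QQ$-space of Hodge morphisms $T(\cA_\CC)_\QQ\to T(\cB_\CC)_\QQ$ spanned by the $u^*$, for $u\in\Hom(B,A)$.

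Let $\alpha\in\cV$ be non-zero, with adjoint $\alpha^t$. Then $\alpha^t\alpha$ acts on $H^{2,0}\oplus H^{0,2}$ by a positive real number. This eigenvalue is multiple and the rank is $\leq3$, so it is rational. By irreducibility $\alpha^t\alpha$ is a positive scalar. Hence the form $\Tr(\alpha^t\beta)$ on $\cV$ is non-degenerate. The traces $\Tr(\alpha^tZ)$ are intersection numbers, so they are rational and independent of $\ell$. There is therefore one element $\phi\in\cV$ that induces $Z$ for all $\ell\neq p$. It is a rational Hodge isometry.

\emph{Step 2: integrality at $\ell\neq p$.} It is enough to see that the integral $\ell$-adic lattices $t(X)$ and $t(\Km(\cA_\CC,G))$ have the same pull-back to $H^2(A,\QQ_\ell)$, and likewise for $B$. Replacing $G$ by a Sylow $\ell$-subgroup $G_\ell$ does not change these pull-backs. Indeed, a rational map of degree prime to $\ell$ induces a split injection on $t$, and the ranks are equal. The action of $G_\ell$ is tame, so the minimal resolutions of the fibres of $\cA/G_\ell$ form a smooth proper family over $W$. The claim follows from smooth and proper base change.

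\emph{Step 3: integrality at $p$.} View $\phi$ as a correspondence, and choose an isogeny $u:A\to B$. All powers of $u^*(Z-\phi)$ have trace $0$ on the $\ell$-adic space $t(A)_\QQ$, hence also on the crystalline one. So $Z=\phi$ on the line $H^2(A,W\OO)_\QQ$. By Lemma \ref{trace}, $Z$ maps $H^2(A,W\OO)$ onto $H^2(B,W\OO)$. Thus $\phi$ identifies the two modules $\wedge^2V_0$. Being an isometry that respects the splittings, it maps $U_A$ onto $U_B$.

One has $P_p=H_p^\vee$, since the last four types do not occur for $p=2$. Write $H_p=U_A\oplus H'$. Then $T_p=U_A\oplus T'$, where $T'$ is primitive in $H'^\vee$, of rank $\leq1$. If $T'=0$ we are done. Otherwise $G$ is cyclic, $S=\ZZ L$, and $H'\simeq R_p$ by (W).

If $p$ is not split in $R$, the lattice $H'^\vee$ is defined in $H'\otimes\QQ_p$ by a lower bound on the valuation of $x^2$. The bound is the same for $B$, so $\phi$ identifies the two lattices $T'$. If $p$ is split, then $p\geq5$ and $H'$ is unimodular. The numbers $\det T'$, $L^2$ and $\det\NS(X)$ then have the same valuation. So the two rank one lattices $T'$ have determinants of equal valuation, and again the isometry $\phi$ identifies them.
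\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C} for $A$ ordinary]
Theorem \ref{A} follows from Proposition \ref{compare} and the complex case. By the same proposition, lifting defines an injection between the two sets of Kummer structures. By Theorem \ref{A} over $\CC$, every structure of the given type on $\Km(\cA_\CC,G)$ is of the form $(\cA_\CC,G')$. It is thus the lift of an admissible pair, which is a Kummer structure on $X$ by Proposition \ref{compare}. This proves Theorem \ref{C}.

Theorem \ref{B} follows. For the condition on $\det\NS(X)$, note that $p\neq2$ if $G$ has no fixed point, and apply Step 2 with $\ell=2$.
\end{proof}

\section{Supersingular case: a unique Kummer structure of each type}

\subsection{The groups}

Let $(A,G)$ be a Kummer pair with $A$ supersingular. The next lemma is in \cite{GH} for groups with a fixed point.

\begin{lem}
The order of $G$ is prime to $p$.
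\end{lem}

\begin{proof}
Let $g\in G$ have order $p$. It has a fixed point, since $A(k)$ is uniquely $p$-divisible. By Lemma \ref{trace} its fixed locus is finite, so it is a $p$-torsion group, hence one point. A smooth model of $A/\langle g\rangle$ has a non-zero regular $2$-form.

For $p=2$, one has $g=-1$ and the quotient is rational \cite{Kat2}, a contradiction. For $p$ odd, the proof of Lemma \ref{trace} and \cite[Theorem 2.4]{Kat} show that the quotient is a K3 surface with one rational double point. Its local fundamental group is $C_p$, so it is of type $E$ by \cite{Artin}. Then $22=b_2\leq6+8$, which is absurd.
\end{proof}

So $G$ embeds in $SL(\Lie A)$, and its linear part is rigid. By \cite{Kat,Ryb}, $G$ is $C_n$ with $\varphi(n)\leq4$, or one of the non-cyclic groups of Lemma \ref{twist}. Any rigid action of $G$ factors through one simple quotient $\DD$ of $\QQ[G]$. For $G$ cyclic, $\DD=\QQ(\zeta_n)$. Otherwise $\DD$ is the totally definite quaternion algebra spanned by $G\subset SU(2)$.

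Let $\mathcal E$ be the lattice generated by the exceptional curves. Its determinant and $n$ are prime to $p$, so $\pi^*$ gives an orthogonal decomposition
\begin{equation}\label{crys}
H^2_{cris}(X)\simeq H^2_{cris}(A)^G\oplus(\mathcal E\otimes W),
\end{equation}
where the form on the first factor is divided by $n$. Put $N(X)=H^2_{cris}(X)^{F=p}$.

\subsection{Superspecial surfaces}

Recall that $A$ is superspecial if $A\simeq E^2$ with $E$ a supersingular elliptic curve. Such a surface is unique up to isomorphism, and $\det\NS(A)=-p^2$ (see \cite{Ogus}). By \eqref{crys}, one then has $|\rA_{N(X)}|\leq p^2$.

\begin{lem}\label{ssp}
Let $G$ be $C_n$ $(n>2)$, $Q_8$, $Q_{12}$, $T_{24}$, $O_{48}$ or $I_{120}$, of order prime to $p$. Consider rigid actions of $G$, not necessarily symplectic, on superspecial surfaces $A$ and $B$, with $\Lie A\simeq\Lie B$ as $G$-modules. For $Q_8$, suppose also that $|A^G|=|B^G|$. Then there is an equivariant isomorphism $A\simeq B$.
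\end{lem}

\begin{proof}
Let $\cR=\End_G(A)$. We first show that $\Hom_G(A,B)\otimes\ZZ_\ell$ contains an isomorphism for every $\ell$.

Let $\ell\neq p$. The image of $\ZZ_\ell[G]$ in $\DD\otimes\QQ_\ell$ is a maximal order, unless $G=Q_8$ and $\ell=2$. So the Tate modules are isomorphic, and $\cR_\ell$ is maximal. In the remaining case, after scaling, the Tate module generates the Hurwitz order. It then contains the maximal ideal of that order, because the Lipschitz order does. So it is isomorphic to the Lipschitz or to the Hurwitz order, according to whether $|A^G|=2$ or $4$. The ring $\cR_2$ is isomorphic to the same order.

At $p$, the module $\Hom(E,A)\otimes\ZZ_p$ is projective over the hereditary ring $\End(E)_p[G]$. It is determined by its reduction to $\FF_{p^2}[G]$, whose extension to $k$ is $\Lie A$. This gives the isomorphism, and shows that $\cR_p$ is hereditary.

Therefore $\Hom_G(A,B)$ is a locally free $\cR$-module of rank one. The algebra $\cR_\QQ$ is the centralizer of $\DD$ in $\End(A)_\QQ$. Its centre is $\QQ$, $\QQ(\sqrt2)$, $\QQ(\sqrt5)$ or $\QQ(\zeta_n)$. This field has class number one, and $\cR$ contains its integers. The algebra is either equal to its centre, or a quaternion algebra split at all infinite places. In the latter case, the reduced norm maps each $\cR_\ell^\times$ onto the local units of the centre, as one sees from the above description. By Eichler's theorem \cite[Chapter 28]{Voight}, $\cR$ has class number one. A generator of $\Hom_G(A,B)$ is the required isomorphism.
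\end{proof}

\begin{prop}\label{sspunique}
Two superspecial Kummer pairs of the same type are isomorphic.
\end{prop}

\begin{proof}
Isomorphic finite subgroups of $SL_2(k)$ of order prime to $p$ are conjugate. So we can identify the two groups in such a way that the Lie algebras are isomorphic. For $Q_8$, the linear parts have the same number of fixed points, by Lemma \ref{twist}. Lemma \ref{ssp} then identifies the linear parts, except for $Q_{16}$, $Q_{20}$ and $Q_{24}$.

For these three groups, it identifies the cyclic subgroups $\langle a\rangle$ of index $2$. Two automorphisms of square $-1$ that invert $a$ differ by some $u\in\ZZ[a]$ with $u\bar u=1$. Such a $u$ is a root of unity, so $u\in\langle a\rangle$, and the linear parts agree again.

It remains to see that $\cR^\times$ is transitive on the non-zero elements of $H^1(\bar G,A)$. By Lemma \ref{twist}, we need only consider $I_{120}$, $Q_8$ and $T_{24}$, with $|A^{Q_8}|=4$. For $I_{120}$, this group has order $\leq4$ and is a vector space over $\ZZ[\frac{1+\sqrt5}2]/2=\FF_4$. The unit $\frac{1+\sqrt5}2$ generates $\FF_4^\times$. For $Q_8$ and $T_{24}$, the Hurwitz order $\cR_2$ acts on $A^{Q_8}$ through its residue field $\FF_4$. By strong approximation, the units of norm $1$ of $\cR$ map onto $\FF_4^\times$.
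\end{proof}

\subsection{The other supersingular surfaces}

\begin{prop}\label{nonssp}
If $A$ is not superspecial, then $G$ is cyclic and $|\rA_{N(X)}|=p^4$. The surface $X$ and the integer $n$ determine the pair $(A,G)$.
\end{prop}

\begin{proof}
Frobenius is nilpotent and non-zero on $H^1(A,\OO)$, where $G$ acts faithfully with determinant $1$. Its kernel is a stable line, so $G$ is cyclic. We can suppose that $G$ fixes the origin. Frobenius maps one eigenline of a generator $g$ to the other, hence $p\equiv-1\bmod n$.

By \cite{Oort}, there is a canonical isogeny $\tilde A\to A$ with kernel $\alpha_p$ and $\tilde A$ superspecial. The tangent line of this kernel is not defined over $\FF_{p^2}$. It is stable under $g$, which acts on $\Lie\tilde A$ by a matrix with entries and eigenvalues in $\FF_{p^2}$. So $g$ acts there as a scalar $\zeta$. Its eigenvalues on $H^1_{cris}$ are then $\zeta^{\pm1}$, which forces $n\in\{3,4,6\}$. Let $E$ be the elliptic curve with multiplication by $R=\ZZ[\zeta_n]$. It is supersingular, and by Lemma \ref{ssp}, $(\tilde A,G)$ is isomorphic to $E^2$ with the scalar action.

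We have $H^1_{cris}(E^2)=V\oplus V'$, where the two eigenspaces have bases $e_1,e_2$ and $f_1,f_2$, with $Fe_i=f_i$ and $Ff_i=pe_i$. The quotient $A$ corresponds to a line $\tau\subset V/pV$, not defined over $\FF_{p^2}$. If $V_\tau\subset V$ is its preimage, then
\[
H^1_{cris}(A)=V_\tau\oplus V',\qquad H^2_{cris}(A)^G=V_\tau\otimes V'.
\]
Identify $V\otimes V'$ with $M_2(W)$, and let $\sigma$ be the Frobenius of $W$. Then $F/p$ acts by $x\mapsto-{}^t\sigma(x)$. Its fixed points form the $\ZZ_p$-lattice $N_0$ of skew-hermitian matrices over $W(\FF_{p^2})$. The cup product of $A$ is $x^2=2c\det(x)/p$, for a unit $c\in\ZZ_p$ independent of $\tau$.

Since $\tau$ is not rational, $N_0\cap(V_\tau\otimes V')=pN_0$. By \eqref{crys}, $\rA_{N(X)}=N_0/pN_0$, with a fixed multiple of the determinant as quadratic form. It has order $p^4$, so no Kummer structure on $X$ is superspecial. Moreover
\[
H^2_{cris}(X)/(N(X)\otimes W)=\tau\otimes(V'/pV')\subset\rA_{N(X)}\otimes k .
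\]

Suppose that $\tau$ and $\tau'$ give isomorphic K3 surfaces. Then an isometry of $(N_0/pN_0,\det)$ maps the plane of $\tau$ to that of $\tau'$. So it preserves each ruling of the quadric $\det=0$. Since it commutes with $F/p$, it is of the form
\[
x\mapsto\lambda\,\alpha\,x\,{}^t\sigma(\alpha),\qquad\alpha\in GL_2(\FF_{p^2}),\ \lambda\in\FF_p^\times,
\]
with $\lambda^2\Nr(\det\alpha)=1$ and $\alpha\tau=\tau'$. The norm of $\det\alpha$ is a square in $\FF_p$, so $\det\alpha$ is a square in $\FF_{p^2}$. Thus $\tau$ and $\tau'$ are equivalent under $SL_2(\FF_{p^2})$. That group is the reduction of $SL_2(R)$, which acts on $E^2$ and commutes with $G$. The two pairs are therefore isomorphic.
\end{proof}

Propositions \ref{sspunique} and \ref{nonssp}, with the uniqueness of the superspecial surface, give Theorem \ref{B} i) and the supersingular case of Theorem \ref{A}. This completes the proof of both theorems.

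\end{document}
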